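\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{fullpage}
\usepackage[english]{babel}

\def\ket#1{\left| #1\right\rangle}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IN}{\mathbb{N}}
\newcommand{\hil}{\mathcal{H}}
\newcommand{\ot}{\otimes}
\newcommand{\pot}{\mathbin{\dot{\otimes}}}
\newcommand{\xb}{\bar{x}}
\newcommand{\tp}{^{\top}}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{rema}{Remark}

\begin{document}

\title{The Hopf bundle over the symplectic quantum four-sphere\\
from $2\times 2$ matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Landi, Pagani and Reina that the
symplectic quantum sphere $S^7_q$ is a non trivial $SU_q(2)$ principal bundle
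over a quantum sphere $S^4_q$. The relations of $S^7_q$ are collected into
$2\times2$ matrix equations whose covariance is evident. The same equations
determine the coinvariants and provide an inverse for the canonical map. The
charge $-1$ is the index of a $2\times 2$ matrix of operators, which is injective
and has a one dimensional cokernel.

\bigskip\noindent
MSC: 81R60, 16T05, 58B32\\
Keywords: Quantum Groups, Quantum Spheres, Hopf-Galois Extensions, Instanton
Bundles.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper contains an elementary proof of the main result of \cite{LPR}, the
existence of a quantum principal bundle which deforms the Hopf fibration
$S^7\to S^4$.

Quantum principal bundles, with the $q$-monopole as the basic example, go back to
\cite{BM93}. The instanton bundle of \cite{bct} is a Galois extension for a
coalgebra \cite{bcdt}. Landi, Pagani and Reina obtained one for the Hopf algebra
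$A(SU_q(2))$, by starting from the sphere $S^7_q$ of the symplectic group
$Sp_q(2)$. They arrange the generators of $A(S^7_q)$ in a $4\times 2$ matrix $v$,
and take for $A(S^4_q)$ the subalgebra generated by the entries of $p=vv^*$. With
$q\neq0$ real and $u$ the defining matrix of $SU_q(2)$, their theorem is as
follows.
\begin{enumerate}
\item[(i)] The rule $v\mapsto v\pot u$ makes $A(S^7_q)$ a right comodule
$*$-algebra over $A(SU_q(2))$ (Prop.~\ref{p:coaction}).
\item[(ii)] Its algebra of coinvariants is $A(S^4_q)$ (Prop.~\ref{p:coinv}).
\item[(iii)] The extension $A(S^4_q)\subset A(S^7_q)$ is Hopf-Galois and
faithfully flat (Prop.~\ref{p:galois}).
\item[(iv)] For $|q|\neq1$, the projection $p$ pairs to $-1$ with the fundamental
$K$-homology class of $S^4_q$, and the extension is not cleft
(Props.~\ref{p:index} and~\ref{p:cleft}).
\end{enumerate}

In \cite{LPR}, statement (i) rests on a long check of the commutation relations,
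which is not printed. Statement (ii) is supported by a weight argument, in which
the general form of a coinvariant is asserted. For (iii) the authors invoke
Schneider's structure theorem \cite{scH}, and for (iv) they work out the
representations of $A(S^4_q)$ and pair two Chern characters.

Here the first three statements come from one way of writing the relations,
Lemma~\ref{l:matrix}. It makes (i) visible by inspection. Multiplying its main
equation by a row of $v$ shows how to move elements of $A(S^4_q)$ past the
generators of $A(S^7_q)$, and then (ii) follows by induction on the degree. For
(iii) we write down the inverse of the canonical map. For (iv) we compute the
kernel and the cokernel of the lower half of $v$ in one representation. We need
neither Schneider's theorem, nor cyclic homology, nor a linear basis of
$A(S^7_q)$. What we quote is the elementary theory of $SU_q(2)$ and of the
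Fredholm index.

Several ingredients have precedents. D'Andrea \cite{DA} explained the coaction as
the dual of the action of a subalgebra $U_q(su(2))$ of $U_q(so(5))$. Brain and
Landi \cite{BL} built another quantum $7$-sphere from matrix relations designed
to be covariant. Our induction for (ii) follows the pattern of the first
fundamental theorem of invariant theory, of which \cite{GLR,LZZ} are quantum
versions. The use of equivariant isometries for (iii) is a known device, see
\cite{du} and \cite[Lemma~3.3]{SW}. For the present bundle, tensor products of
such matrices and the projections of all irreducible corepresentations are in
\cite{DLP}. Representations of symplectic spheres, including the type used in
Sect.~\ref{se:rep}, are studied in \cite{Sa,DL}. The matrices $v$ and $p$ and the
Fredholm module are those of \cite{LPR}. Our contribution is
Lemmas~\ref{l:matrix} and~\ref{l:move}, and the way they combine with the direct
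index computation to give the whole theorem.

Each of the two spheres is treated in \cite{LPR} both as a subalgebra and as an
algebra given by relations. Prop.~\ref{p:present} and Appendix~\ref{se:sp} show
that these descriptions agree. They are included so that the theorem is
established in either reading, and the rest of the paper does not depend on them.

\section{The symplectic 7-sphere $S^7_q$}

Conjugation of elements is denoted by a bar. For a matrix, $X\tp$ is the
transpose and $X^*$ the conjugate transpose, and
$(X\pot Y)_{ij}=\sum_kX_{ik}\ot Y_{kj}$.

\subsection{Generators and relations}\label{se:rel}

The unital $*$-algebra $P=A(S^7_q)$ has generators $x_1,\dots,x_4$. We list the
relations of \cite{LPR} in the order in which we shall use them. First come four
groups,
\begin{gather}
x_1x_2=qx_2x_1\;;\label{r1}\\[6pt]
x_1\xb_1=\xb_1x_1\,,\quad x_1\xb_2=q^{-1}\xb_2x_1\,,\quad
x_2\xb_2=\xb_2x_2+(1-q^{-2})\xb_1x_1\;;\label{r2}\\[6pt]
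\begin{gathered}
x_1x_3=qx_3x_1\,,\quad x_2x_4=qx_4x_2\,,\quad x_4x_1=q^{-2}x_1x_4\,,\\
x_3x_2=q^{-2}x_2x_3+q^{-2}(q^{-1}-q)x_1x_4\;;
\end{gathered}\label{r3}\\[6pt]
\begin{gathered}
x_1\xb_3=q^{-1}\xb_3x_1\,,\quad x_1\xb_4=q^{-2}\xb_4x_1\,,\quad
x_2\xb_3=q^{-2}\xb_3x_2\,,\\
x_2\xb_4=q^{-1}\xb_4x_2+q^{-1}(q^{-2}-1)\xb_3x_1\;.
\end{gathered}\label{r4}
\end{gather}
Then one has
\begin{equation}\label{r5}
\begin{aligned}
x_4\xb_4&=\xb_4x_4+(1-q^{-2})[(1+q^{-4})\xb_1x_1+\xb_2x_2+\xb_3x_3]\,,\\
x_3\xb_3&=\xb_3x_3+(1-q^{-2})[\xb_1x_1+(1+q^{-2})\xb_2x_2]\,,\\
x_3\xb_4&=q^{-1}\xb_4x_3+(1-q^{-2})q^{-3}\xb_2x_1\,,
\end{aligned}
\end{equation}
and finally
\begin{equation}\label{r6}
x_3x_4=qx_4x_3\,,\qquad \xb_1x_1+\xb_2x_2+\xb_3x_3+\xb_4x_4=1\;.
\end{equation}

\subsection{The relations in matrix form}

Let
\begin{equation}\label{v}
v=\begin{pmatrix}
q^{-3}x_1&q^{-2}x_2\\ -q^{-1}\xb_2&q^{-1}\xb_1\\ q^{-1}x_3&-x_4\\ -\xb_4&-\xb_3
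\end{pmatrix},\qquad p=vv^*,\qquad
E=\begin{pmatrix}0&1\\-q&0\end{pmatrix},
\end{equation}
so that $E^2=-q$. We call $v_1,\dots,v_4$ the rows of $v$. Two rows $\xi,\eta$ of
length two give a matrix $\xi\tp\eta$, with entries $\xi_k\eta_l$, and a bracket
\[
[\xi,\eta]:=\xi E\eta\tp=\xi_1\eta_2-q\,\xi_2\eta_1\;.
\]
Before any relation is imposed, the rows of $v$ satisfy
\begin{equation}\label{conj}
Ev_1\tp=-q^{-1}v_2^*\,,\quad Ev_2\tp=q^2v_1^*\,,\quad
Ev_3\tp=v_4^*\,,\quad Ev_4\tp=-qv_3^*\;.
\end{equation}
Thus the brackets $[v_i,v_j]$ are the entries of $p$, up to order and non zero
factors.

\begin{lemma}\label{l:matrix}
Put $(\kappa_1,\kappa_2,\kappa_3,\kappa_4)=(q^2,q,q^3,1)$. As relations for a
$*$-algebra, \eqref{r1}--\eqref{r6} are equivalent to
\begin{gather}
q^2\,v_1\tp v_j-\kappa_j\,v_j\tp v_1=[v_1,v_j]\,E\,,\qquad j=1,\dots,4\,,
\label{m1}\\
v^*v=1\,,\label{m2}\\
p_{34}=0\,,\qquad q^2p_{22}+p_{44}=1\;.\label{m3}
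\end{gather}
\end{lemma}

\begin{proof}
In \eqref{m1} we may replace $v_1$ and $v_j$ by non zero multiples $\xi$ and
$\eta$. The four entries of the equation are then
\begin{gather*}
\kappa_j\eta_1\xi_1=q^2\xi_1\eta_1\,,\qquad
\kappa_j\eta_2\xi_2=q^2\xi_2\eta_2\,,\qquad
\kappa_j\eta_2\xi_1=q\,\xi_1\eta_2\,,\\
\kappa_j\eta_1\xi_2=q\,\xi_2\eta_1+(q^2-1)\xi_1\eta_2\;.
\end{gather*}
Take $\xi=(x_1,qx_2)$ and, for $j=1,2,3,4$ in turn,
\[
\eta=(x_1,qx_2)\,,\quad(\xb_2,-\xb_1)\,,\quad(x_3,-qx_4)\,,\quad(\xb_4,\xb_3)\;.
\]
This gives \eqref{r1}, \eqref{r2}, \eqref{r3} and \eqref{r4} respectively. (For
$j=2$ the first two equations are conjugate to each other.) Equations \eqref{m3}
are just \eqref{r6}. Up to conjugation, \eqref{m2} consists of
\begin{equation}\label{vv}
\begin{aligned}
q^{-6}\xb_1x_1+q^{-2}x_2\xb_2+q^{-2}\xb_3x_3+x_4\xb_4&=1\,,\\
q^{-2}x_1\xb_1+q^{-4}\xb_2x_2+x_3\xb_3+\xb_4x_4&=1\,,\\
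q^{-5}\xb_2x_1-q^{-2}x_1\xb_2-q^{-1}\xb_4x_3+x_3\xb_4&=0\;.
\end{aligned}
\end{equation}
Replace $1$ by $\sum_i\xb_ix_i$, and use \eqref{r2} to rewrite $x_1\xb_1$,
$x_2\xb_2$ and $x_1\xb_2$. The three lines become the three lines of \eqref{r5}.
\end{proof}

\section{The inclusion $A(S^4_q)\hookrightarrow A(S^7_q)$}

\subsection{The projection and the sphere $S^4_q$}

By \eqref{m2} the matrix $p$ is a projection. Let $B=A(S^4_q)$ be the unital
subalgebra of $P$ generated by its entries, and set $t=p_{22}$, $a=p_{13}$,
$b=p_{14}$.

\begin{prop}\label{p:proj}
One has $[v_1,v_2]=t$, $[v_1,v_3]=b$, $[v_1,v_4]=-qa$, and
\begin{equation}\label{proj}
p=\begin{pmatrix}
q^{-2}t&0&a&b\\ 0&t&q^{-2}\bar b&-q^2\bar a\\
\bar a&q^{-2}b&1-q^{-4}t&0\\ \bar b&-q^2a&0&1-q^2t
\end{pmatrix}.
\end{equation}
In particular $B$ is generated by $t=\bar t$ and $a,\bar a,b,\bar b$.
\end{prop}

\begin{proof}
Applying $X\mapsto X_{12}-qX_{21}$ to \eqref{m1} gives
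$[v_1,v_j]=-\kappa_j[v_j,v_1]$. By \eqref{conj} these four equations say that
$p_{12}=0$, $q^2p_{11}=p_{22}$, $p_{14}=q^2p_{32}$ and $p_{42}=-q^2p_{13}$, and
the brackets have the stated values. The first line of \eqref{vv} plus $q^{-2}$
times the second is
\[
q^2p_{11}+q^{-4}p_{22}+p_{33}+q^{-2}p_{44}=1+q^{-2}\;.
\]
Together with \eqref{m3} and $p=p^*$, this determines the remaining entries.
\end{proof}

\subsection{The coaction of $SU_q(2)$}

The Hopf $*$-algebra $H=A(SU_q(2))$ of \cite{wo} is generated by the entries of
\[
u=\begin{pmatrix}\alpha&-q\bar\gamma\\ \gamma&\bar\alpha\end{pmatrix},
\qquad uu^*=u^*u=1\,,\qquad\Delta(u)=u\pot u\;.
\]
The shape of $u$ is expressed by $Eu\tp=u^*E$. Since $u$ is unitary and $E^2=-q$,
it follows that
\begin{equation}\label{uE}
uEu\tp=E=u\tp Eu\;.
\end{equation}

\begin{prop}\label{p:coaction}
There is a unique $*$-homomorphism $\delta_R:P\to P\ot H$ with
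$\delta_R(v)=v\pot u$. It is a right coaction, and the elements of $B$ are
coinvariant.
\end{prop}

\begin{proof}
On the free $*$-algebra on the $x_i$, define $\delta_R$ by
$\delta_R(v_i)=v_i\pot u$ for $i=1,3$. The same formula then holds for $i=2,4$,
by \eqref{conj} and $Eu\tp=u^*E$. Hence $\delta_R$ is a coaction. Since $uu^*=1$,
the entries of $p$ are coinvariant, and so are the brackets. This takes care of
the relations \eqref{m3}.

Let $Y$ be the difference of the two sides of \eqref{m1}, and let $Z=v^*v-1$. From
$u\tp Eu=E$ and $u^*u=1$ we get
\[
\delta_R(Y_{kl})=\sum_{m,n}Y_{mn}\ot u_{mk}u_{nl}\,,\qquad
\delta_R(Z_{kl})=\sum_{m,n}Z_{mn}\ot\bar u_{mk}u_{nl}\;.
\]
So the $*$-ideal of relations is a subcomodule, and $\delta_R$ descends to $P$.
\end{proof}

\subsection{The coinvariants}

We use the Peter-Weyl theorem for $H$ in the following form
\cite[Ch.~11]{KS}. Every $H$-comodule is a direct sum of irreducible ones. The
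irreducible comodules have unitary representatives $u^\lambda$, whose entries,
taken together, are a basis of $H$. Each $u^\lambda$ occurs in a tensor power of
$u$, that is, $u^{\ot n}J=Ju^\lambda$ for some $n\geq0$ and some complex matrix
$J$ with $J^*J=1$.

Let $L\subset P$ be the linear span of the $x_i$ and $\xb_i$. The next lemma is a
form of Cramer's rule.

\begin{lemma}\label{l:move}
One has $LB\subset BL$.
\end{lemma}

\begin{proof}
Multiply \eqref{m1} by $v_iE$ on the left, or by $Ev_i\tp$ on the right:
\begin{align*}
-q\,v_i\,[v_1,v_j]&=q^2[v_i,v_1]\,v_j-\kappa_j[v_i,v_j]\,v_1\,,\\
-q\,[v_1,v_j]\,v_i\tp&=q^2v_1\tp[v_j,v_i]-\kappa_jv_j\tp[v_1,v_i]\;.
\end{align*}
All brackets are in $B$. Hence $Lf\subset BL$ and $fL\subset LB$ for $f=t,a,b$.
The conjugate of the second inclusion is $L\bar f\subset BL$, so every generator
of $B$ is covered.
\end{proof}

\begin{prop}\label{p:coinv}
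Every coinvariant element of $P$ belongs to $B$.
\end{prop}

\begin{proof}
Let $V=\IC^2$ with the coaction $e_l\mapsto\sum_ke_k\ot u_{kl}$. By \eqref{uE} the
tensor $\omega=e_1\ot e_2-q\,e_2\ot e_1$ is coinvariant. Let $K_n\subset V^{\ot n}$
be spanned by the tensors with $\omega$ in two adjacent places. The quotient
$V^{\ot n}/K_n$ is the degree $n$ part of the quantum plane $e_1e_2=qe_2e_1$.

For $n\geq1$ this quotient has no trivial summand. Indeed, setting $\gamma=0$
shows that a coinvariant must be a multiple of $e_1^me_2^m$, with $n=2m$. But the
coaction on this monomial contains the non zero term
$e_1^{2m}\ot\alpha^m(-q\bar\gamma)^m$.

Let $P_+$ be the sum of the non trivial irreducible subcomodules of $P$. It is a
complement to the coinvariants, and $BP_+\subset P_+$. The space $L^n$ is the sum
of the images of the comodule maps
\[
V^{\ot n}\to P\,,\qquad
e_{k_1}\ot\dots\ot e_{k_n}\mapsto v_{i_1k_1}\cdots v_{i_nk_n}\,,
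\]
one for each choice of $i_1,\dots,i_n$. Such a map turns $\omega$ into a bracket,
so by Lemma~\ref{l:move} it sends $K_n$ into $BL^{n-2}$. It sends a comodule
complement of $K_n$ into $P_+$. Therefore $L\subset P_+$, and
$L^n\subset BL^{n-2}+P_+$ for $n\geq2$. By induction $P=B+P_+$, which proves the
claim.
\end{proof}

\section{A representation of the two spheres}\label{se:rep}

In this section and in the next one $|q|\neq1$. Define operators $c,d$ on
$\ell^2(\IN)$ by
\[
\begin{array}{lll}
c\ket m=q^{m+1}\ket m,&\quad d\ket m=(1-q^{2m+2})^{1/2}\ket{m+1},
&\quad\text{if }|q|<1\,,\\[4pt]
c\ket m=q^{-m}\ket m,&\quad d\ket m=(1-q^{-2m})^{1/2}\ket{m-1},
&\quad\text{if }|q|>1\;.
\end{array}
\]
In both cases $c$ is self-adjoint and trace class, and
\begin{equation}\label{cd}
cd=qdc\,,\qquad d^*d=1-c^2\,,\qquad dd^*=1-q^{-2}c^2\;.
\end{equation}
Let $c',d'$ be the same operators with $q^2$ in place of $q$. On
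$\hil=\ell^2(\IN)\ot\ell^2(\IN)$ we put
\begin{equation}\label{sigma}
\sigma(x_1)=0\,,\quad\sigma(x_2)=-c\ot c'\,,\quad
\sigma(x_3)=c\ot d'\,,\quad\sigma(x_4)=d\ot1\;.
\end{equation}
This is a $*$-representation of $P$. Indeed, for $x_1=0$ the two term relations
follow from $cd=qdc$ and $c'd'=q^2d'c'$, with $\sigma(x_2)$ self-adjoint. The
three relations which remain, namely the first two in \eqref{r5} and the last one
in \eqref{r6}, follow from
\[
\sigma(\xb_2x_2+\xb_3x_3)=c^2\ot1\,,\qquad
\sigma(x_3\xb_3-\xb_3x_3)=(1-q^{-4})\,c^2\ot c'^2
\]
and \eqref{cd}. On the generators of $B$ we find
\[
\sigma(t)=q^{-2}c^2\ot c'^2\,,\qquad\sigma(a)=q^{-2}cd^*\ot c'\,,\qquad
\sigma(b)=q^{-2}c^2\ot c'd'\;.
\]
For $|q|<1$ these are the operators of the representation $\sigma$ in \cite{LPR}.
They are trace class. Hence for $f\in B$ there is a unique number $\beta(f)$ such
that $\sigma(f)-\beta(f)$ is trace class, and $\beta$ is the character which
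vanishes on $t,a,b$.

The entries of $p^2=p$ in positions $12$, $34$, $13$, $14$, $11$, $22$ and $33$
give
\begin{equation}\label{s4}
\begin{gathered}
ab=q^4ba\,,\qquad\bar ab=b\bar a\,,\qquad ta=q^{-2}at\,,\qquad tb=q^4bt\,,\\
a\bar a+b\bar b=q^{-2}t(1-q^{-2}t)\,,\qquad q^4\bar aa+q^{-4}\bar bb=t(1-t)\,,\\
b\bar b-q^{-4}\bar bb=(1-q^{-4})t^2\;.
\end{gathered}
\end{equation}

\begin{prop}\label{p:present}
The $*$-algebra $B$ is presented by the generators $t=\bar t,a,b$ and the
relations \eqref{s4}, and $\sigma$ is faithful on it.
\end{prop}

\begin{proof}
It suffices to show that $\sigma$ is faithful on the abstract algebra with this
presentation. There $s=\bar bb$ commutes with $t$. The subalgebra $A_0$ generated
by $t,s$ contains $b\bar b$, $a\bar a$, $\bar aa$, and $A_0g\subset gA_0$ for
$g=a,\bar a,b,\bar b$. So each element is a finite sum
$\sum a^{[k]}b^{[l]}f_{kl}(t,s)$ with polynomials $f_{kl}$. Here $a^{[k]}$ is $a^k$
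for $k\geq0$ and $\bar a^{-k}$ for $k<0$, and similarly for $b$.

Suppose that $\sigma$ kills this sum. For large $m,n$, the operators
$\sigma(a^{[k]}b^{[l]})$ which occur send $\ket m\ot\ket n$ to non zero multiples
of distinct basis vectors. As $\sigma(s)=c^4\ot c'^2(1-c'^2)$, we get
\[
f_{kl}\big(q^{-2}XY,\;X^2Y(1-Y)\big)=0
\]
for infinitely many eigenvalues $X$ of $c^2$ and, independently, $Y$ of $c'^2$.
This then holds identically in $X,Y$. The two arguments have non zero Jacobian,
so $f_{kl}=0$.
\end{proof}

\section{The index pairing}

The fundamental class of $S^4_q$ is that of the even Fredholm module $\mu$ given
by $\sigma\oplus\beta$ on $\hil\oplus\hil$, with the operator which exchanges the
two summands. Its pairing with a projection $e\in\Mat_N(B)$ is the index of
\[
\beta(e):\ \sigma(e)\hil^N\longrightarrow\beta(e)\hil^N\;.
\]
This defines a homomorphism $K_0(B)\to\mathbb Z$, which vanishes on free modules
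\cite[Ch.~IV]{co}. Let $w$ be the $2\times2$ matrix with rows $v_3,v_4$.

\begin{prop}\label{p:index}
The operator $\sigma(w)$ on $\hil^2$ is Fredholm of index $-1$, and
$\langle[\mu],[p]\rangle=-1$. In particular the module $pB^4$ is not free, nor
stably free.
\end{prop}

\begin{proof}
We have $w^*w=1-v_1^*v_1-v_2^*v_2$, while $ww^*$ is the lower diagonal block of
\eqref{proj}. Since $\sigma(x_1)=0$ and $\sigma(t)=q^{-2}\sigma(x_2)^2$,
\[
\sigma(w^*w)=\sigma\begin{pmatrix}1-t&0\\0&1-q^{-2}t\end{pmatrix},\qquad
\sigma(ww^*)=\sigma\begin{pmatrix}1-q^{-4}t&0\\0&1-q^2t\end{pmatrix}.
\]
The operator $\sigma(t)$ is positive and compact. Its largest eigenvalue is
simple, and it equals $q^4$ if $|q|<1$ and $q^{-2}$ if $|q|>1$. In either case
$\sigma(w^*w)$ is invertible and $\sigma(ww^*)$ has a one dimensional kernel. So
$\sigma(w)$ is injective, with closed range of codimension one.

Now $\sigma(v)$ is a unitary from $\hil^2$ onto $\sigma(p)\hil^4$, and
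$\beta(p)=\diag(0,0,1,1)$. Thus $\beta(p)\sigma(v)$ is $\sigma(w)$, and the
pairing is the index just computed.
\end{proof}

The other pairing considered in \cite{LPR}, which measures the rank, is
$\beta(\tr p)=2$.

\section{The Hopf-Galois structure}

Now $q$ is again any non zero real number. The extension $B\subset P$ is
Hopf-Galois when the canonical map
\[
\chi:P\ot_BP\to P\ot H\,,\qquad f\ot_Bg\mapsto(f\ot1)\,\delta_R(g)\,,
\]
is bijective.

\begin{prop}\label{p:galois}
The map $\chi$ is bijective, and $P$ is projective and faithfully flat over $B$,
both as a left and as a right module.
\end{prop}

\begin{proof}
Let $v^{\ot n}$ be the $4^n\times2^n$ matrix with entries
$v_{i_1k_1}\cdots v_{i_nk_n}$. Applying \eqref{m2} $n$ times gives
$(v^{\ot n})^*v^{\ot n}=1$, and $\delta_R(v^{\ot n})=v^{\ot n}\pot u^{\ot n}$. For
each $\lambda$ choose $n$ and $J$ as in the Peter-Weyl theorem, and put
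$v^\lambda=v^{\ot n}J$. Then
\[
(v^\lambda)^*v^\lambda=1\,,\qquad\delta_R(v^\lambda)=v^\lambda\pot u^\lambda\;.
\]
Let $\Gamma_\lambda$ be the left $B$-module of rows $\xi$, with entries in $P$,
such that $\delta_R(\xi)=\xi\pot u^\lambda$. Complete reducibility says that
$P\cong\bigoplus_\lambda\Gamma_\lambda\ot\IC^{\dim\lambda}$; in particular the
entries of such rows span $P$. For $\xi\in\Gamma_\lambda$ the row
$\xi(v^\lambda)^*$ is coinvariant, because $u^\lambda$ is unitary. By
Prop.~\ref{p:coinv},
\begin{equation}\label{key}
\xi(v^\lambda)^*\ \text{ has entries in }B\,,\qquad
\xi=\big(\xi(v^\lambda)^*\big)\,v^\lambda\;.
\end{equation}
Define $\tau:P\ot H\to P\ot_BP$ by
\[
\tau(f\ot u^\lambda_{kl})=\sum_if\,\bar v^\lambda_{ik}\ot_Bv^\lambda_{il}\;.
\]
Then $\chi\tau=\mathrm{id}$ since $(v^\lambda)^*v^\lambda=1$. Conversely, by
\eqref{key},
\[
\tau\chi(f\ot_B\xi_l)=\sum_if\,\big(\xi(v^\lambda)^*\big)_i\ot_Bv^\lambda_{il}
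=f\ot_B\xi_l\;.
\]
So $\tau$ is the inverse of $\chi$.

The rows of $v^\lambda$ lie in $\Gamma_\lambda$, so \eqref{key} also exhibits
$\Gamma_\lambda$ as a direct summand of a free module. Hence $P$ is a projective
left $B$-module. It has $B$ as a direct summand, given by the trivial comodule,
and is therefore faithfully flat. Conjugation exchanges left and right.
\end{proof}

\begin{rema}\rm
For the trivial comodule take $v^\lambda=1$. By \eqref{key}, the map
$\xi_l\mapsto\sum_i(\xi(v^\lambda)^*)_i\ot v^\lambda_{il}$ is then a unital,
$B$-linear and $H$-colinear splitting of the product $B\ot P\to P$, that is, a
strong connection. For $u^\lambda=u$ and $v^\lambda=v$, the conjugate of
\eqref{key} shows that $F\mapsto v^*F$ identifies $pB^4$ with the right module
$\Gamma_\lambda^*$ of sections of the associated bundle.
\end{rema}

\subsection{Non triviality of the bundle}

The extension is called cleft if there is a convolution invertible comodule map
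$j:H\to P$.

\begin{prop}\label{p:cleft}
For $|q|\neq1$ the extension $A(S^4_q)\subset A(S^7_q)$ is not cleft.
\end{prop}

\begin{proof}
Given such a map $j$, the matrix $g=j(u)\in\Mat_2(P)$ is invertible and
$\delta_R(g)=g\pot u$. As $w$ transforms in the same way, $wg^{-1}$ is
coinvariant, so it lies in $\Mat_2(B)$. Hence $\sigma(wg^{-1})$ is a compact
perturbation of the scalar matrix $\beta(wg^{-1})$. By Prop.~\ref{p:index} it is
Fredholm of index $-1$. But a scalar $2\times2$ matrix acting on $\hil^2$ is
Fredholm only when it is invertible, and then its index is $0$.
\end{proof}

\appendix

\section{The sphere $S^7_q$ and the group $Sp_q(2)$}\label{se:sp}

We check that the algebra of Sect.~\ref{se:rel} is the subalgebra of $A(Sp_q(2))$
from which \cite{LPR} starts. The tools are the two root subgroups, as in
\cite{DA,Sa}.

Put $\nu=q-q^{-1}$, $i'=5-i$, $\rho=(2,1,-1,-2)$, $\varepsilon=(1,1,-1,-1)$ and
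$C_{ij}=q^{\rho_j}\varepsilon_i\delta_{ij'}$. Let $\theta_{ij}$ be $1$ for $i<j$ and
$0$ otherwise. The $R$-matrix of \cite{frt}, followed by the flip, acts on
$4\times4$ matrices $\zeta$ by
\begin{equation}\label{R}
\hat R(\zeta)_{ij}=q^{\delta_{ij}-\delta_{ij'}}\zeta_{ji}
+\nu\,\theta_{ij}\zeta_{ij}
-\nu\,\delta_{ij'}\sum_{k<j}q^{\rho_j-\rho_k}\varepsilon_j\varepsilon_k\zeta_{kk'}\;.
\end{equation}
The Hopf $*$-algebra $A(Sp_q(2))$ is generated by a unitary matrix $T$, with
$\Delta(T)=T\pot T$ and relations
\begin{equation}\label{rtt}
TCT\tp=C\,,\qquad\hat R(T\zeta T\tp)=T\hat R(\zeta)T\tp\quad
\text{for all }\zeta\in\Mat_4(\IC)\;.
\end{equation}
The second of these is $RT_1T_2=T_2T_1R$. The relations of Sect.~\ref{se:rel} are
components, for the last column of $T$, of this equation, of its consequence
$T_2^{-1}RT_1=T_1RT_2^{-1}$, and of $T^*T=1$. So $\iota(x_i)=T_{i4}$ defines a
$*$-homomorphism $\iota:P\to A(Sp_q(2))$.

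We say that $U$ is an $SU_q(2)$-matrix if it is unitary and $UEU\tp=E$. A prime
will mean that $q$ is replaced by $q^2$. Let $D=\diag(1,1,1,-1)$.

\begin{lemma}\label{l:roots}
If $U$ is an $SU_q(2)$-matrix and $U'$ is an $SU_{q^2}(2)$-matrix, then the
unitaries $D(U\oplus U)D$ and $1\oplus U'\oplus1$ satisfy \eqref{rtt}.
\end{lemma}

\begin{proof}
On $2\times2$ matrices let $\mathsf k(X)=(X_{12}-qX_{21})E$ and
$\mathsf r(X)=qX-q^{-1}\mathsf k(X)$. As in \eqref{uE} one has $U\tp EU=E$, so both
maps commute with $X\mapsto UXU\tp$. If
$D\zeta D=\left(\begin{smallmatrix}X&Y\\Z&W\end{smallmatrix}\right)$, then
\eqref{R} and the definition of $C$ read
\[
D\hat R(\zeta)D=\begin{pmatrix}
\mathsf r(X)&q^{-1}\mathsf r(Z)+\nu Y+\nu q^{-4}\mathsf k(Y)\\
q^{-1}\mathsf r(Y)&\mathsf r(W)\end{pmatrix},\qquad
DCD=-\begin{pmatrix}0&q^{-2}E\\qE&0\end{pmatrix}.
\]
This proves the first claim.

Next let $X$ be the central $2\times2$ block of $\zeta$. The central block of
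$\hat R(\zeta)$ is $q^{-1}\mathsf r'(X)+\nu q^{-3}\zeta_{14}E'$, and that of $C$ is
$q^{-1}E'$. The corners of $\hat R(\zeta)$ depend on $X$ only through
$X_{12}-q^2X_{21}$, and otherwise only on the corners of $\zeta$. The other
entries are $\zeta_{ji}+\nu\theta_{ij}\zeta_{ij}$, where $\theta_{ij}$ does not
distinguish the index $2$ from the index $3$. This proves the second claim.
\end{proof}

\begin{prop}
For $|q|\neq1$ the map $\iota$ is injective.
\end{prop}

\begin{proof}
Take $U=\left(\begin{smallmatrix}\alpha&q\gamma\\-\bar\gamma&\bar\alpha
\end{smallmatrix}\right)$, the image of $u$ under the automorphism
$\gamma\mapsto-\bar\gamma$. Lemma~\ref{l:roots} gives a $*$-homomorphism
$\pi:A(Sp_q(2))\to H$ with $\pi(T)=D(U\oplus U)D$. From \eqref{v} one reads off
$\delta_R(x_i)=\sum_jx_j\ot\pi(T_{ij})$. So $(\iota\ot\mathrm{id})\delta_R$ equals
$(\pi\ot\mathrm{id})\Delta\iota$ followed by the flip, and $\ker\iota$ is a
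subcomodule of $P$.

Now take
\[
U=\begin{pmatrix}d^*&-c\\q^{-1}c&d\end{pmatrix},\qquad
U'=\begin{pmatrix}d'^*&-c'\\q^{-2}c'&d'\end{pmatrix},
\]
with entries acting on the first and on the second factor of $\hil$. By
\eqref{cd} the lemma applies. The entries of $U$ commute with those of $U'$, so
the product $(1\oplus U'\oplus1)\,D(U\oplus U)D$ satisfies \eqref{rtt}. Its last
column is \eqref{sigma}. Thus $\sigma$ factors through $\iota$, and
$B\cap\ker\iota=0$ by Prop.~\ref{p:present}.

If $\xi\in\Gamma_\lambda$ has its entries in $\ker\iota$, then
$\xi(v^\lambda)^*$ has entries in $B\cap\ker\iota$, and $\xi=0$ by \eqref{key}.
Since the entries of such rows span the subcomodule $\ker\iota$, it is zero.
\end{proof}

For $q=\pm1$ the first paragraph of this proof still shows that $\delta_R$ passes
to $\iota(P)$, and our proofs of (ii) and (iii) apply to that algebra unchanged.

\end{document}
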